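\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\k}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\rd}{\mathrm d}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Smod}{\mathcal S\mathrm{mod}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gs}{\Gamma^{\varsigma}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schwartz homologies via one Koszul resolution]{Schwartz homologies of almost linear Nash groups via one Koszul resolution}
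\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost linear Nash group. We give short proofs of the main theorems of Chen and Sun on Schwartz homologies of $G$. The coinvariants of Schwartz functions on $G$ are computed with one Fourier series and integration along coordinate axes. A single Koszul resolution then yields Shapiro's lemma together with the comparison with relative Lie algebra homology. As an application, we recover their criterion for automatic extensions, without its finite dimensionality hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Coinvariants of Schwartz functions}
We begin with the setting of \cite{CS}, whose numbering we quote from the corrected arXiv version. Let $G$ be an almost linear Nash group, so that some Nash homomorphism $G\to\mathrm{GL}_k(\BR)$ has finite kernel. Write $\g$ for its complexified Lie algebra, $\rd_r$ for a right Haar measure, and $\rd_l=\delta_G^{-1}\rd_r$ for a left one, where $\delta_G=|\det\mathrm{Ad}|$. The smooth Fr\'echet representations of moderate growth form a category $\Smod_G$. For $V$ in this category, put
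\[
V_G:=V\Big/\sum_{g\in G}(g-1).V,
\]
with the quotient topology. The sum is algebraic: no closure is taken.

For a Fr\'echet space $E$, the group $G$ acts by right translations on the space $\CS(G,E)$ of $E$-valued Schwartz functions. We call such a representation \emph{free}, and write
\[
I:\CS(G,E)\to E,\qquad f\mapsto\int_G f(x)\,\rd_r x .
\]
The theory rests on the following result, which is \cite[Theorem 1.4]{CS}.

\begin{thm}\label{A}
If $A\subset G$ meets every connected component of $G$, then
\[
\ker I=\sum_{g\in G}(g-1).\CS(G,E)=\g.\CS(G,E)+\sum_{a\in A}(a-1).\CS(G,E).
\]
\end{thm}

Since $I$ has a continuous linear section, it follows that $\CS(G,E)_G=E$ as topological vector spaces.

\subsection{Frobenius reciprocity and Shapiro's lemma}
A homomorphism $\alpha$ in $\Smod_G$ is \emph{strong} if $\alpha\tau\alpha=\alpha$ for some continuous linear map $\tau$. A representation is \emph{relatively projective} if homomorphisms from it lift through strong surjections. A \emph{strong projective resolution} $P_\bullet\to V\to0$ is an exact sequence with strong arrows and relatively projective $P_i$. The Schwartz homology $\oH^\CS_i(G;V)$ is the $i$th homology of $(P_\bullet)_G$. By the usual comparison of resolutions, this topological vector space is independent of $P_\bullet$.

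Let $H$ be a Nash subgroup of $G$ and let $V$ be in $\Smod_H$. Through $f\mapsto f\,\rd_rx$, regard $W:=\CS(G,V)$ as the space of $V$-valued Schwartz densities. It carries the commuting actions
\begin{equation}\label{actions}
(\lambda(g)f)(x)=\delta_G(g)^{-1}f(g^{-1}x),\qquad(\rho(h)f)(x)=h.f(xh)
\end{equation}
of $G$ and $H$. The Schwartz produced representation of $G$ is $\pro_H^GV:=W_H$.

Fix maximal compact subgroups $K\subset G$ and $L\subset H$. Let $C_\bullet(G;\,\cdot\,)$ and $C_\bullet(H;\,\cdot\,)$ be the Koszul complexes that compute $\oH_\bullet(\g,K;\,\cdot\,)$ and $\oH_\bullet(\h,L;\,\cdot\,)$; see Section \ref{koszul}. Our approach is to resolve the produced representation by the Koszul complex of the \emph{subgroup}.

\begin{thm}\label{B}
With the notation as above,
\begin{equation}\label{res}
\cdots\to C_1(H;W)\to C_0(H;W)\to\pro_H^GV\to0
\end{equation}
is a strong projective resolution in $\Smod_G$, and $I$ induces an isomorphism $C_\bullet(H;W)_G\cong C_\bullet(H;V)$ of complexes of Fr\'echet spaces.
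\end{thm}

From this we read off \cite[Theorems 7.7, 1.10 and 1.11]{CS}.

\begin{thm}\label{C}
For all $i\in\BZ$ there are identifications of topological vector spaces
\begin{itemize}
\item[(a)] $\oH_i^\CS(H;V)=\oH_i(\h,L;V)$;
\item[(b)] $(\pro_H^GV)_G=V_H$, induced by $I$ (Frobenius reciprocity);
\item[(c)] $\oH_i^\CS(G;\pro_H^GV)=\oH_i^\CS(H;V)$ (Shapiro's lemma).
\end{itemize}
\end{thm}

Relative Lie algebra homology is known to agree with smooth homology \cite{HM,BW}, so (a) is also \cite[Theorem 1.8]{CS}.

\subsection{Automatic extensions}
Let $\mathsf E$ be a tempered $G$-vector bundle over a Nash $G$-manifold $M$; see Section \ref{bundles}. Let $U\subset M$ be a $G$-stable open Nash submanifold whose complement $Z$ is a finite union of orbits. Abbreviate the spaces of Schwartz sections of $\mathsf E$ to $\Gs(M)$ and $\Gs(U)$, and put $\Gs_Z:=\Gs(M)/\Gs(U)$. For $z\in Z$, let $G_z$ be the stabilizer, $\mathrm N_z^*$ the complexified conormal space of the orbit at $z$, and $\delta_{G/G_z}:=\delta_G|_{G_z}\cdot\delta_{G_z}^{-1}$. Let $\chi$ be a character of $G$ of moderate growth. Extension by zero induces continuous maps
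\[
\epsilon_i:\oH^\CS_i(G;\Gs(U)\otimes\chi)\to\oH^\CS_i(G;\Gs(M)\otimes\chi).
\]

\begin{thm}\label{D}
Let $i\in\BZ$, and suppose that
\begin{equation}\label{van}
\oH_i^\CS(G_z;\mathsf E_z\otimes\Sym^k(\mathrm N_z^*)\otimes\delta_{G/G_z}\otimes\chi)=0\quad\text{for all $z\in Z$ and $k\geq0$.}
\end{equation}
Then $\oH_i^\CS(G;\Gs_Z\otimes\chi)=0$, the map $\epsilon_{i-1}$ is injective, and $\epsilon_i$ is surjective and open. If \eqref{van} also holds in degree $i-1$, then $\epsilon_{i-1}$ is a topological isomorphism.
\end{thm}

This contains \cite[Theorems 1.12 and 1.13]{CS}, where the homologies in degree $i+1$ are further assumed to be finite dimensional. We do not revisit the specialization to bundles of finite rank \cite[Theorem 1.15]{CS}.

\subsection{Earlier work}
We know of no proof of these theorems in this generality other than that of \cite{CS}; later papers such as \cite{GX} quote them from there. In \cite{CS}, Theorem \ref{A} is derived from Prelli's de Rham theorem \cite{Pr}, two Poincar\'e dualities, Grothendieck's results on tensor products, the Dixmier--Malliavin theorem \cite{DM}, and the compactly supported analogue due to Blanc and Wigner \cite{BW}. Shapiro's lemma then uses local triviality of Nash principal bundles, and du Cloux's theorems on exactness and transitivity of Schwartz induction \cite{Fd}. Part (a) of Theorem \ref{C} has a separate proof, through a tensor identity for induced representations.

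Our proofs of Theorems \ref{A}--\ref{C} need none of these. Apart from the elementary facts in Section \ref{prelim}, they use only the Iwasawa decomposition.

Several ingredients have known sources. Lemma \ref{meisters} is a form of Meisters' formula for the derivative of the Dirac measure \cite{Me}. Proposition \ref{poincare} is the Poincar\'e lemma on $G/K$. It appears in \cite[Section 7.3]{CS} as a late step towards part (a), and its use in group cohomology goes back to van Est and to \cite{HM}. Lemma \ref{cutoff} is Bruhat's cut-off function with growth estimates, and the lifting formula in Proposition \ref{proj} is Blanc's \cite{Bl}, as used in \cite{CS}. The closest antecedent of \eqref{res} is the relative de Rham complex of $G\to G/H$. It is used in \cite{AG3} for a Shapiro lemma for contractible groups, and in \cite{AGKL} for a finiteness theorem, both with finite dimensional coefficients.

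The simplification comes from the order of the argument. Proved first, the Poincar\'e lemma gives Theorem \ref{A}. Applied next to $H$, it gives the exactness of \eqref{res}, and no theory of induction is required.

\subsection{Structure of this article}
Section \ref{prelim} fixes notation. Theorem \ref{A} is proved in Section \ref{secA}, and Theorems \ref{B} and \ref{C} in Section \ref{secB}. The last section treats Theorem \ref{D}.

\section{Preliminaries}\label{prelim}

\subsection{Schwartz functions on $G$}
Fix a Nash homomorphism $G\to\mathrm{GL}_k(\BR)$ with finite kernel, where $k\geq1$. Let $\norm g$ be the larger of the operator norms of the images of $g$ and $g^{-1}$. This function is continuous, proper and semialgebraic, and
\[
\norm1=1\leq\norm g=\norm{g^{-1}},\qquad\norm{gg'}\leq\norm g\,\norm{g'}.
\]
We use the following standard facts (see \cite[Section 1]{Fd}). Moderate growth means growth bounded by a power of $\norm\cdot$, and $\norm\cdot^{-m}$ is integrable for large $m$. The space $\CS(G,E)$ is defined by the seminorms
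\[
\sup_{x\in G}\norm x^m|Df(x)|_\nu,
\]
where $|\cdot|_\nu$ is a continuous seminorm on $E$ and $D$ runs over the right invariant, or equivalently the left invariant, differential operators. The actions \eqref{actions} are smooth and of moderate growth. For $V$ in $\Smod_G$, the Leibniz rule shows that $f\mapsto(x\mapsto x.f(x))$ is a topological automorphism of $\CS(G,V)$. For Nash manifolds $M$ and $M'$, one has $\CS(M,E)=\CS(M)\widehat\otimes E$ and $\CS(M\times M',E)=\CS(M,\CS(M',E))$.

The Iwasawa decomposition \cite[Theorem 1.18]{Su} provides a Nash subgroup $B$ such that multiplication $B\times K\to G$ is a Nash diffeomorphism, and $B$ is a semidirect product of $(\BR_+^\times)^r$ with a unipotent Nash group. Using $t\mapsto t-t^{-1}$ on $\BR_+^\times$ and the logarithm on the unipotent group, we obtain Nash diffeomorphisms
\begin{equation}\label{iwasawa}
G/K\cong B\cong\BR^n .
\end{equation}

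\subsection{The Koszul complex}\label{koszul}
Let $e_K$ denote averaging over $K$. For $V$ in $\Smod_G$, put $C_p(G;V):=(\wedge^p(\g/\k)\otimes V)^K$. Identify $\g/\k$ with a $K$-stable complement of $\k$, and take brackets modulo $\k$. The boundary is the restriction of the map $\partial$ sending $X_1\wedge\dots\wedge X_p\otimes v$ to
\begin{multline*}
\sum_j(-1)^jX_1\wedge\cdots\widehat{X_j}\cdots\wedge X_p\otimes X_j.v\\
+\sum_{j<l}(-1)^{j+l}[X_j,X_l]\wedge X_1\wedge\cdots\widehat{X_j}\cdots\widehat{X_l}\cdots\wedge X_p\otimes v .
\end{multline*}
In particular $\partial C_1(G;V)\subset\g.V$. The functor $C_p(G;\,\cdot\,)$ commutes with projective limits, and it is exact because $e_K$ projects onto the invariants. One may equally use $K$-coinvariants, by Proposition \ref{coinv} below applied to $K$.

A complex is called \emph{contractible} if $\partial s+s\partial=1$ for some continuous linear $s$, not required to be equivariant. Such a complex is exact, and its arrows are strong since $\partial s\partial=\partial$.

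\section{A proof of Theorem \ref{A}}\label{secA}

\subsection{Differences and derivatives}
Let $V$ be in $\Smod_G$.

\begin{lem}\label{meisters}
Let $X\in\Lie(G)$, $u_t:=\exp(tX)$ and $\alpha:=\sqrt2$. Then
\[
X.V\subset(u_1-1).V+(u_\alpha-1).V .
\]
\end{lem}

\begin{proof}
On $[0,1]$, the polynomial $p(t):=t(t-\frac12)(t-1)$ has the Fourier series $\sum_{n\neq0}c_ne^{2\pi int}$ with $c_n=-6(2\pi in)^{-3}$. If $n\neq0$ and $m$ is the integer nearest to $n\alpha$, then
\[
|e^{-2\pi in\alpha}-1|\geq4|n\alpha-m|=\frac{4|2n^2-m^2|}{|n\alpha+m|}\geq\frac1{|n|}.
\]
Hence
\[
b(t):=\sum_{n\neq0}\frac{c_n\,e^{2\pi int}}{e^{-2\pi in\alpha}-1}
\]
is continuous and $1$-periodic, and $b(t-\alpha)-b(t)=p(t)$ on $[0,1]$.

Write $\equiv$ for congruence modulo $(u_1-1).V$, and let $w\in V$. By periodicity, the integrals of $b(t-\alpha)u_t.w$ over $[\alpha,\alpha+1]$ and over $[0,1]$ differ by $(u_1-1).\int_0^\alpha b(t-\alpha)u_t.w\,\rd t$. Therefore
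\[
(u_\alpha-1).\int_0^1b(t)\,u_t.w\,\rd t\equiv\int_0^1p(t)\,u_t.w\,\rd t .
\]
For $w=X^4.v$, integration by parts shows that the right hand side equals
\[
-\tfrac12(u_1-1).X^2.v+3(u_1+1).X.v-6(u_1-1).v\equiv6X.v .\qedhere
\]
\end{proof}

\begin{prp}\label{coinv}
If $A\subset G$ meets every connected component, then
\[
\sum_{g\in G}(g-1).V=\g.V+\sum_{a\in A}(a-1).V,
\]
and this space contains $(e_K-1).V$.
\end{prp}

\begin{proof}
Denote the right hand side by $V'$. Lemma \ref{meisters} gives the inclusion $\supset$. The elements $g$ with $(g-1).V\subset V'$ form a subgroup. It contains $A$, and it contains $\exp(\Lie(G))$ because
\begin{equation}\label{ftc}
(\exp X-1).v=X.\int_0^1\exp(tX).v\,\rd t .
\end{equation}
So this subgroup is $G$, which proves the equality.

The identity component $K^\circ$ is the exponential of a closed ball in $\Lie(K)$. Thus we may write $k=\exp Y(k)$ for $k\in K^\circ$, where $Y(k)=\sum_jy_j(k)X_j$, the $X_j$ form a basis of $\Lie(K)$, and the $y_j$ are bounded Borel functions. Averaging \eqref{ftc} gives
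\[
(e_{K^\circ}-1).v=\sum_jX_j.\int_{K^\circ}y_j(k)\int_0^1\exp(tY(k)).v\,\rd t\,\rd k\in V'.
\]
Finally, $e_K$ is an average of finitely many operators $k\,e_{K^\circ}$ with $k\in K$.
\end{proof}

\subsection{The Poincar\'e lemma}

\begin{prp}\label{poincare}
For every Fr\'echet space $E$, the complex
\[
\cdots\to C_1(G;\CS(G,E))\to C_0(G;\CS(G,E))\xrightarrow{\ I\ }E\to0
\]
is contractible.
\end{prp}

\begin{proof}
A $p$-chain $c$ is a $K$-equivariant Schwartz function $G\to\wedge^p(\g/\k)\otimes E$, and thus an $E$-valued $p$-vector field on $G/K$. Likewise a smooth $p$-form $\omega$ on $G/K$ is a $K$-equivariant function $G\to\wedge^p(\g/\k)^*$, and its exterior derivative is the relative Lie algebra coboundary. For compactly supported $\omega$, put $\langle c,\omega\rangle:=\int_G\langle c(x),\omega(x)\rangle\,\rd_rx$. Left invariant vector fields are skew-symmetric for $\rd_rx$, so
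\begin{equation}\label{transpose}
\langle\partial c,\omega\rangle=\langle c,\rd\omega\rangle .
\end{equation}

Restriction to $B$ identifies the space of $p$-chains with $\CS(B,\wedge^p(\g/\k)\otimes E)$. In the coordinates $t_1,\dots,t_n$ of \eqref{iwasawa}, the push-forward of $\rd_rx$ is $w(t)\,\rd t$ with $w$ a positive Nash function. The left invariant frame of $B$ differs from the coordinate frame by an invertible Nash matrix. Expressing $wc$ in the coordinate frame therefore gives a topological isomorphism
\[
C_p(G;\CS(G,E))\cong\wedge^p\BC^n\otimes\CS(\BR^n,E).
\]
It turns $I$ into the Lebesgue integral. By \eqref{transpose}, it turns $\partial$ into $-\sum_j\iota_j\,\partial/\partial t_j$, where $\iota_j$ is contraction with the $j$th coordinate.

Let $\varepsilon_j$ be exterior multiplication by the $j$th basis vector. Choose $\phi\in C_c^\infty(\BR)$ with integral $1$, and define
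\[
P_jf:=\phi(t_j)\int_\BR f\,\rd t_j,\qquad J_jf:=\int_{-\infty}^{t_j}(f-P_jf)\,\rd t_j .
\]
The last integral also equals $-\int_{t_j}^\infty(f-P_jf)\,\rd t_j$, so $J_j$ is a continuous operator on $\CS(\BR^n,E)$. It commutes with $\partial/\partial t_l$ for $l\neq j$, and
\[
\frac{\partial}{\partial t_j}J_j=1-P_j,\qquad J_j\frac{\partial}{\partial t_j}=1 .
\]
For $s_j:=-\varepsilon_jJ_j$ we get $\partial s_j+s_j\partial=1-\iota_j\varepsilon_jP_j$. Each $\iota_j\varepsilon_jP_j$ is thus a chain map continuously homotopic to the identity, and so is their product. This product vanishes in positive degrees. In degree zero it is $I$ followed by the section $v\mapsto\phi(t_1)\cdots\phi(t_n)v$ of $I$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{coinv} the two sums are equal, and they lie in $\ker I$ because $I$ is invariant. Conversely, let $I(f)=0$. Then $e_Kf$ is a $0$-chain killed by $I$. By Proposition \ref{poincare} it is a boundary, so it lies in $\g.\CS(G,E)$. The remainder $f-e_Kf$ lies in the sums by Proposition \ref{coinv}.
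\end{proof}

\section{Schwartz homologies}\label{secB}

Let $H$, $V$ and $W=\CS(G,V)$ be as in the Introduction.

\subsection{Relatively projective representations}

\begin{lem}\label{cutoff}
There is a smooth function $\kappa$ on $G$ such that
\begin{itemize}
\item[(i)] $\int_H\kappa(xh)\,\rd_lh=1$ for all $x\in G$;
\item[(ii)] $D\kappa$ is bounded for every right invariant differential operator $D$;
\item[(iii)] if $x\in G$, $h\in H$ and $\kappa(xh)\neq0$, then $\norm h\leq8\norm x^2$.
\end{itemize}
\end{lem}

\begin{proof}
Put $r(x):=\min_{h\in H}\norm{xh}$. It is continuous, since $\norm y^{-1}r(x)\leq r(yx)\leq\norm y\,r(x)$. So $\Omega:=\{x\in G:\norm x<2r(x)\}$ is open. If $xh\in\Omega$, then
\begin{equation}\label{support}
\norm h\leq\norm x\,\norm{xh}<2\norm x^2 .
\end{equation}
Hence the left Haar measure $m(x)$ of $\{h\in H:xh\in\Omega\}$ is finite. The function $m$ is Borel and right $H$-invariant. Evaluating it at a point of minimal norm in $xH$, we see that it is bounded below by the measure of $\{h\in H:\norm h<2\}$, which is positive. Thus $\theta:=1_\Omega/m$ is bounded and satisfies (i).

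Choose $\phi\in C_c^\infty(G)$ supported in $\{\norm y<2\}$ with $\int_G\phi\,\rd_ly=1$, and set
\[
\kappa(x):=(\phi*\theta)(x)=\int_G\phi(y)\,\theta(y^{-1}x)\,\rd_ly .
\]
Then (i) follows from Fubini's theorem, (ii) from $D\kappa=(D\phi)*\theta$, and (iii) from \eqref{support} applied to $y^{-1}x$.
\end{proof}

\begin{prp}\label{proj}
The representation $(W,\rho)$ is relatively projective in $\Smod_H$. In particular, free representations are relatively projective.
\end{prp}

\begin{proof}
For $f\in W$ and $h\in H$, put $f_h(x):=\kappa(xh)f(x)$. By (ii), each right invariant derivative of $x\mapsto\kappa(xh)$ is bounded uniformly in $h$. It follows that $h\mapsto f_h$ is a continuous map $H\to W$. By (iii) and the Leibniz rule, for every $m$ and every continuous seminorm $|\cdot|$ on $W$, there is a continuous seminorm $|\cdot|'$ with $\norm h^m|f_h|\leq|f|'$ for all $h$ and $f$. Moreover,
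\[
\int_Hf_h\,\rd_lh=f,\qquad(\rho(u)f)_{uh}=\rho(u)f_h\quad(u\in H).
\]

Let $\alpha:V_1\to V_2$ be a strong surjection with continuous linear section $\tau$, and let $\beta:W\to V_2$ be a homomorphism. Since $V_1$ and $V_2$ have moderate growth,
\[
\tilde\beta(f):=\int_Hh.\tau\big(h^{-1}.\beta(f_h)\big)\,\rd_lh
\]
defines a continuous linear map $W\to V_1$. The first identity above gives $\alpha\tilde\beta=\beta$, and the second shows that $\tilde\beta$ is equivariant. For the last assertion, take $H=G$ acting trivially on $V$.
\end{proof}

\begin{prp}\label{acyclic}
If $P$ is relatively projective in $\Smod_H$, then $P_H$ is a Fr\'echet space and the complex $C_\bullet(H;P)\to P_H\to0$ is contractible.
\end{prp}

\begin{proof}
For free representations this is Theorem \ref{A} and Proposition \ref{poincare}, applied to $H$. Both assertions pass to direct summands. The map $f\mapsto\int_Hh^{-1}.f(h)\,\rd_rh$ is a homomorphism from the free representation $\CS(H,P)$ to $P$. It has the continuous linear section $v\mapsto(h\mapsto\phi(h)\,h.v)$, where $\phi\in C_c^\infty(H)$ has integral $1$. So it splits in $\Smod_H$, and $P$ is a direct summand of $\CS(H,P)$.
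\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{proj} and \ref{acyclic}, $\pro_H^GV=W_H$ is a Fr\'echet space and \eqref{res} is contractible. As $\lambda$ commutes with $\rho$, it is a complex in $\Smod_G$.

The inversion of densities, $f\mapsto(x\mapsto\delta_G(x)^{-1}f(x^{-1}))$, preserves $I$ and carries $\lambda$ to the right translations. Thus $(W,\lambda)$ is free, and by Theorem \ref{A} the map $I$ identifies
\begin{equation}\label{WG}
W_G=V .
\end{equation}
This identification is $H$-equivariant, since $I(\rho(h)f)=h.I(f)$.

Now $\wedge^p(\h/\fl)\otimes W$ is a finite sum of copies of $(W,\lambda)$, and $C_p(H;W)$ is the direct summand cut out by the $G$-equivariant projection $e_L$. Hence $C_p(H;W)$ is relatively projective, and \eqref{WG} identifies its $G$-coinvariants with
\[
e_L(\wedge^p(\h/\fl)\otimes V)=C_p(H;V).
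\]
These identifications commute with $\partial$, because they are induced by the $H$-homomorphism $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{B} gives
\begin{equation}\label{both}
\oH_i^\CS(G;\pro_H^GV)=\oH_i(\h,L;V).
\end{equation}
Suppose first that $G=H$. The automorphism $f\mapsto(x\mapsto x.f(x))$ of $W$ carries $\rho$ to the right translations. By Theorem \ref{A}, the map $f\mapsto\int_Hx.f(x)\,\rd_rx$ therefore identifies $\pro_H^HV$ with $V$, and it intertwines $\lambda$ with the action on $V$. So in this case \eqref{both} is (a), and the identification is natural in $V$.

For general $G$, (a) and \eqref{both} give (c). Finally $(W_H)_G=(W_G)_H$, since both are the quotient of $W$ by the same subspace. Together with \eqref{WG}, this gives (b).
\end{proof}

\begin{remark}
Propositions \ref{coinv} and \ref{acyclic} also give \cite[Theorem 1.7]{CS}, except for the equality $\mathrm I^\varsigma(G).V=\sum_g(g-1).V$ for $V$ in $\Smod_G$. Here $\mathrm I^\varsigma(G)$ is the space of Schwartz densities of integral zero. By \eqref{WG} it is spanned by the densities $(\lambda(g)-1)\mu$, and $((\lambda(g)-1)\mu).v=(g-1).(\mu.v)$. The equality follows because the vectors $\mu.v$ span $V$ \cite[Theorem 3.3]{DM}. This factorization theorem is used nowhere else in this article.
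\end{remark}

\section{Automatic extensions}

\subsection{Schwartz sections}\label{bundles}
We keep the definitions of \cite[Sections 2.4, 3.3 and 6.1]{CS}. A tempered vector bundle is a Fr\'echet bundle with finitely many trivializations over open Nash submanifolds, whose transition maps are smooth and have all Nash derivatives of moderate growth. For a tempered $G$-vector bundle, the action satisfies the same condition. Schwartz sections are sums of Schwartz functions in the charts, extended by zero. As part of this setting, $\Gs(M)$ is a representation in $\Smod_G$, with $\Gs(U)$ as a closed subrepresentation.

We quote three facts about Nash manifolds and scalar functions.
\begin{itemize}
\item[(S1)] If $M'\subset M$ is an open Nash submanifold, then $\CS(M')$ consists of the functions in $\CS(M)$ that vanish with all derivatives outside $M'$. Every finite cover by such submanifolds has a subordinate tempered partition of unity \cite[Section 5]{AG1}.
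\item[(S2)] Lemma \ref{borel} below holds for the trivial line bundle. This is Borel's lemma as proved in \cite{AG2}; see also \cite[Lemma 2.2.4]{AGKL}.
\item[(S3)] A surjective Nash submersion has Nash sections over the members of a finite open Nash cover \cite[Theorem 2.4.3]{AG3}.
\end{itemize}
By (S1), multiplication by a tempered function supported in $M'$ maps $\CS(M)$ continuously to $\CS(M')$. Tensoring with the fibres chart by chart, we get the same for Schwartz sections.

The next two lemmas are the geometric facts \cite[Propositions 8.2, 8.3, 6.6 and 6.7]{CS}. We include their proofs.

\begin{lem}\label{borel}
Let $Z$ be a closed Nash submanifold of $M$, with complexified conormal bundle $\mathrm N^*$. Let $F^k\subset\Gs(M)$ consist of the sections whose derivatives of order less than $k$ vanish on $Z$. Then the sequences
\begin{gather*}
0\to F^{k+1}\to F^k\to\Gs(Z,\Sym^k(\mathrm N^*)\otimes\mathsf E|_Z)\to0,\\
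0\to\Gs(M\setminus Z)\to\Gs(M)\to\varprojlim_k\Gs(M)/F^k\to0
\end{gather*}
are exact, the surjection in the first being the $k$th normal derivative.
\end{lem}

\begin{proof}
The scalar sequences of (S2) consist of nuclear Fr\'echet spaces. For a Fr\'echet space $E$, the functor $\widehat\otimes E$ preserves the exactness of such sequences and commutes with projective limits of surjections \cite{Gr}. By induction on $k$, the first sequence shows that this functor takes the scalar $F^k$ to the $E$-valued one. This settles the case of a trivial bundle.

In general, take a partition of unity $\{\eta_j\}$ subordinate to finitely many charts $M_j$. Multiplication by $\eta_j$ and extension by zero preserve orders of vanishing and commute with the arrows. They exhibit each sequence for $M$ as a retract of the direct sum of the sequences for the $M_j$.
\end{proof}

\begin{lem}\label{orbit}
Let $\mathsf F$ be a tempered $G$-vector bundle over $G/H$, with fibre $F$ at the base point. Then $\Gs(G/H,\mathsf F)\cong\pro_H^G(F\otimes\delta_{G/H})$.
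\end{lem}

\begin{proof}
Let $W:=\CS(G,F\otimes\delta_{G/H})$. For $f\in W$, define a section of $\mathsf F$ by
\[
\Phi(f)(xH):=\int_H\delta_G(xh)\,(xh).f(xh)\,\rd_lh,
\]
where $xh$ acts on $F$ through the bundle action. The map $\Phi$ intertwines $\lambda$ with the action on sections.

By (S3), the projection $\pi:G\to G/H$ has Nash sections $s_j$ over a finite open Nash cover $\{Z_j\}$. Since the action is tempered, $(y,v)\mapsto s_j(y).v$ is a chart of $\mathsf F$ over $Z_j$. The formula
\[
\tilde f(h)(y):=\delta_G(s_j(y)h)\,\delta_H(h)^{-1}\,h.f(s_j(y)h),
\]
with $h$ acting on $F$ without twist, identifies $W_j:=\CS(\pi^{-1}(Z_j),F)\subset W$ with the free $H$-representation $\CS(H,\CS(Z_j,F))$. In the above chart it turns $\Phi$ into $I$. By Theorem \ref{A}, $\Phi$ maps $W_j$ onto $\Gs(Z_j,\mathsf F)$ with kernel $\sum_h(\rho(h)-1)W_j$.

Take a partition of unity $\{\eta_j\}$ subordinate to $\{Z_j\}$. Then $(\eta_j\circ\pi)f\in W_j$ and $\Phi((\eta_j\circ\pi)f)=\eta_j\Phi(f)$. Hence $\Phi$ maps $W$ continuously onto $\Gs(G/H,\mathsf F)$ with kernel $\sum_h(\rho(h)-1)W$. The open mapping theorem completes the proof.
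\end{proof}

\subsection{A proof of Theorem \ref{D}}
The character $\chi$ is a tempered function, because its invariant derivatives are multiples of it. Twisting the action on $\mathsf E$, we may assume that $\chi=1$. By Theorem \ref{C}(a), we may compute all homologies with the exact functor $C_\bullet(G;\,\cdot\,)$, so long exact sequences are available.

An orbit $Z_0\subset Z$ of minimal dimension is a closed Nash submanifold of $M$ \cite[Section 3]{Su}, and
\[
0\to\Gs(M\setminus Z_0)/\Gs(U)\to\Gs_Z\to\Gs_{Z_0}\to0
\]
is exact. By induction on the number of orbits, it suffices to prove the vanishing when $Z$ is one orbit.

Put $Q:=\Gs_Z$ and $Q_k:=F^k/\Gs(U)$. Lemmas \ref{borel} and \ref{orbit}, Shapiro's lemma and \eqref{van} give
\[
Q=\varprojlim_kQ/Q_k,\qquad\oH_i^\CS(G;Q_k/Q_{k+1})=0\quad(k\geq0).
\]
We conclude by the usual successive approximation for a complete filtration (compare the related vanishing results in \cite{AG2,Ch}). Let $c_0\in C_i(G;Q)$ be a cycle. Given a cycle $c_k\in C_i(G;Q_k)$, the vanishing provides $b_k\in C_{i+1}(G;Q_k)$ such that $c_{k+1}:=c_k-\partial b_k$ lies in $C_i(G;Q_{k+1})$. The series $\sum_kb_k$ defines an element $b$ of
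\[
\varprojlim_kC_{i+1}(G;Q/Q_k)=C_{i+1}(G;Q),
\]
and $c_0-\partial b$ vanishes modulo every $Q_k$. Thus $c_0=\partial b$, and $\oH_i^\CS(G;\Gs_Z)=0$.

By the long exact sequence, $\epsilon_{i-1}$ is injective and $\epsilon_i$ is surjective. For openness we use the argument of \cite[Lemma 1.14]{CS}. Let $\mathcal Z$ and $\mathcal Z'$ be the spaces of $i$-cycles for $\Gs(U)$ and $\Gs(M)$. The map
\[
\mathcal Z\oplus C_{i+1}(G;\Gs(M))\to\mathcal Z',\qquad(c,b)\mapsto c+\partial b,
\]
is a continuous surjection of Fr\'echet spaces, hence open. Passing to homology, we see that $\epsilon_i$ is open. If \eqref{van} also holds in degree $i-1$, then $\epsilon_{i-1}$ is surjective and open as well, and so is a topological isomorphism. \qed

\begin{thebibliography}{AGKL}

\bibitem[AG1]{AG1} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008); arXiv:0704.2891.

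\bibitem[AG2]{AG2} A. Aizenbud and D. Gourevitch, \emph{Smooth transfer of Kloosterman integrals (the Archimedean case)}, Amer. J. Math. 135 (2013), 143--182.

\bibitem[AG3]{AG3} A. Aizenbud and D. Gourevitch, \emph{The de-Rham theorem and Shapiro lemma for Schwartz functions on Nash manifolds}, Israel J. Math. 177 (2010), 155--188.

\bibitem[AGKL]{AGKL} A. Aizenbud, D. Gourevitch, B. Kr\"otz and G. Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. 283 (2016), 979--992; arXiv:1403.5917, with erratum.

\bibitem[Bl]{Bl} P. Blanc, \emph{(Co)homologie diff\'erentiable et changement de groupes}, Ast\'erisque 124--125 (1985), 13--29.

\bibitem[BW]{BW} P. Blanc and D. Wigner, \emph{Homology of Lie groups and Poincar\'e duality}, Lett. Math. Phys. 7 (1983), 259--270.

\bibitem[Ch]{Ch} C. Chen, \emph{The local Gross--Prasad conjecture over archimedean local fields}, arXiv:2102.11404.

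\bibitem[CS]{CS} Y. Chen and B. Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. 280 (2021), 108817; corrected version at arXiv:1901.00730.

\bibitem[DM]{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978), 305--330.

\bibitem[Fd]{Fd} F. du Cloux, \emph{Sur les repr\'esentations diff\'erentiables des groupes de Lie alg\'ebriques}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 257--318.

\bibitem[GX]{GX} Z. Geng and H. Xue, \emph{Casselman--Wallach property for homological theta lifting}, arXiv:2601.14832.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. 16 (1955).

\bibitem[HM]{HM} G. Hochschild and G. D. Mostow, \emph{Cohomology of Lie groups}, Illinois J. Math. 6 (1962), 367--401.

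\bibitem[Me]{Me} G. H. Meisters, \emph{Translation-invariant linear forms and a formula for the Dirac measure}, J. Funct. Anal. 8 (1971), 173--188; announced in Bull. Amer. Math. Soc. 77 (1971), 120--122.

\bibitem[Pr]{Pr} L. Prelli, \emph{De Rham theorem for Schwartz functions on Nash manifolds}, Israel J. Math. 197 (2013), 131--137.

\bibitem[Su]{Su} B. Sun, \emph{Almost linear Nash groups}, Chin. Ann. Math. Ser. B 36 (2015), 355--400; arXiv:1310.8011.

\end{thebibliography}

\end{document}
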